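\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\def\pa{\partial}
\def\eps{\varepsilon}
\def\z{\mathbf z}
\def\Rea{\operatorname{Re}}
\def\Ima{\operatorname{Im}}

\begin{document}

\title{Integrable two-dimensional systems with a quartic second integral and an arbitrary function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The twelve families of natural systems with a quartic integral found by Yehia and Hussein contain up to 16 parameters, and Yehia's master system contains 21. We construct an explicit family with a non-constant potential which is integrable on all energy levels and contains an arbitrary function of one variable. When this function is not constant, every polynomial integral is a polynomial in the energy and the quartic integral. The function cannot be removed by a change of coordinates, so there are algebraic families with any number of essential parameters. We also show that the family is the only one of its kind. Near a generic point, every other non-separable system with a non-constant potential and a quartic integral is real-analytic and depends on at most 42 constants.
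\end{abstract}

\section{Introduction}

How large is the set of natural mechanical systems on a surface that have a second integral of a given degree in the velocities? For degrees one and two the answer is classical, and the systems contain arbitrary functions. For higher degrees the conditions become overdetermined as soon as a potential is present, and what is known consists mainly of lists of cases. The early list for the Euclidean plane is in \cite{Hiet}.

The richest lists for degree four come from Yehia's method. It produced the master system with 21 parameters \cite{Y06}, a second large family \cite{Y12}, and the twelve families of Yehia and Hussein \cite{YH}, which have between 7 and 16 parameters. Other families were obtained by Yehia and Elmandouh \cite{YE}, by Valent \cite{Val}, and, on a fixed energy level, by Galajinsky and Lechtenfeld \cite{GL}. Each of these depends on finitely many constants.

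There is more freedom when the potential is constant or, equivalently, when only one energy level is considered. The equations then form a determined system of hydrodynamic type \cite{BM}, whose solutions can be found by the generalized hodograph method \cite{PT,AM}. Agafonov \cite{Ag} used simple waves of such a system to obtain metrics with a cubic integral and an arbitrary function. Kiyohara's geodesic flows \cite{Ki} also have functional parameters. We know of no published family that combines an arbitrary function, a non-constant potential and an irreducible quartic integral valid at all energies.

In this paper we give such a family. Like \cite{Ag}, we use simple waves. The new observation is that their profile obeys a \emph{linear} equation, so that the energy constant can be introduced by superposition. Theorem~\ref{T1} gives the system and its integral. Theorem~\ref{T2} and its corollary show that the integral is irreducible and that the function is essential. Theorem~\ref{T3}, which assumes no ansatz, shows that no other non-separable family contains an arbitrary function. All considerations are local, all functions are smooth, and the kinetic energy is positive definite.

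\subsection{Formulation of the problem}

In isothermal coordinates a natural system has the Lagrangian
\begin{equation}
L=\tfrac12\Lambda(\dot\xi^2+\dot\eta^2)-V,\qquad \Lambda>0. \label{L0}
\end{equation}
Let $H$ be its energy. Put $dt=\Lambda\,d\tau$ and denote $d/d\tau$ by a prime. On the level $H=h$,
\begin{equation}
\xi''=U_\xi,\qquad \eta''=U_\eta,\qquad \xi'^2+\eta'^2=2U,\qquad U=\Lambda(h-V). \label{mot}
\end{equation}
Derivatives with respect to the coordinates are taken at fixed $h$.

As in \cite{YH}, a quartic integral is one with terms of degrees 4, 2 and 0 in the velocities. Put $\zeta=\xi+i\eta$ and $w=\xi'-i\eta'$. The relation $w\bar w=2U$ brings such an integral to the form
\begin{equation}
I=\Rea(Aw^4+Bw^2)+E, \label{red}
\end{equation}
where $A,B,E$ are polynomials in $h$ of degrees at most $0,1,2$. The coefficient of $w^5$ in $I'=0$ shows that $A$ is holomorphic. A conformal change $\zeta\mapsto\tilde\zeta$ multiplies $A$ by $(d\tilde\zeta/d\zeta)^4$. Where $A\neq0$ we may therefore take $A=1/8$, and then
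\begin{equation}
I=\xi'^4+P\xi'^2+Q\xi'\eta'+R. \label{PQR}
\end{equation}
It is known (\cite{Y06,YH}, see also the derivation in \cite{GL}) that (\ref{PQR}) is conserved for a suitable $R$ if and only if
\[
P=F_{\xi\xi},\qquad Q=-F_{\xi\eta},\qquad U=-\tfrac14(F_{\xi\xi}+F_{\eta\eta}),
\]
where $F$ satisfies the \emph{resolving equation}
\begin{equation}
F_{\xi\eta}(F_{\xi\xi\xi\xi}-F_{\eta\eta\eta\eta})
+3(F_{\xi\xi\xi}F_{\xi\xi\eta}-F_{\eta\eta\eta}F_{\xi\eta\eta})
+2(F_{\xi\xi}F_{\xi\xi\xi\eta}-F_{\eta\eta}F_{\xi\eta\eta\eta})=0. \label{res}
\end{equation}

\subsection{The choice of $\Lambda$}

A single solution of (\ref{res}) gives a \emph{conditional} system, which is integrable on one energy level. An \emph{unconditional} system corresponds to a whole line $F=F_0+hF_1$ of solutions, so two functions must satisfy three equations. Given such a line, write $U=h\Lambda-W$ and $V=W/\Lambda$. Replacing $h$ by $H$ in (\ref{PQR}) then gives an integral of (\ref{L0}) for all initial conditions. This is the second step of Yehia's method, a form of coupling-constant metamorphosis \cite{HGDR}. The potential is non-constant exactly when $\Lambda$ and $W$ are linearly independent.

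\section{New solutions of the resolving equation}

We work in a rotating frame. For a function $\theta(\xi,\eta)$ put
\begin{gather*}
X=\cos\theta\,\pa_\xi+\sin\theta\,\pa_\eta,\qquad Y=-\sin\theta\,\pa_\xi+\cos\theta\,\pa_\eta,\\
\kappa=X\theta,\qquad \nu=Y\theta,\qquad c=\cos4\theta,\qquad s=\sin4\theta .
\end{gather*}
Then
\begin{equation}
XY-YX+\kappa X+\nu Y=0. \label{com}
\end{equation}
Let $u,v$ be the components of $(\xi',\eta')$ along $X,Y$. Equations (\ref{mot}) become
\begin{equation}
\theta'=\kappa u+\nu v,\quad u'=XU+v\theta',\quad v'=YU-u\theta',\quad u^2+v^2=2U. \label{uv}
\end{equation}
Consider the expression
\begin{equation}
I=cv^4+suv^3+av^2+\ell , \label{I}
\end{equation}
where $a,\ell$ are functions of position and of $h$. It has $A=1/8$, because $\frac18\Rea w^4\equiv cv^4+suv^3$ modulo $u^2+v^2$. By (\ref{uv}),
\begin{align*}
I'={}&-(6sUv^2+2auv)\theta'+sv^3XU+(4cv^3+3suv^2+2av)YU\\
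&+v^2(uXa+vYa)+uX\ell+vY\ell .
\end{align*}
Replace $u^2$ by $2U-v^2$ and collect the coefficients of $u,v,uv^2,v^3$. We find that $I'=0$ is equivalent to
\begin{align}
X\ell&=0,\qquad Y\ell=-2a(YU-2\kappa U), \label{E1}\\
Xa&=2\nu a-3s(YU-2\kappa U), \label{E2}\\
Ya&=6s\nu U-sXU-4cYU-2\kappa a. \label{E3}
\end{align}

We call a solution a \emph{simple wave} if $\kappa=0$, $\nu\ne0$, and $U,a,\ell$ depend on position only through $\theta$. Adding $\pi$ to $\theta$ if necessary, we may assume $\nu>0$. Since $\kappa=0$, the form $\cos\theta\,d\xi+\sin\theta\,d\eta$ is closed, and we write it as $d\rho$. Applying (\ref{com}) to $\theta$ gives $X(1/\nu)=1$. Hence $1/\nu=\rho+g(\theta)$ for some function $g$, and
\begin{equation}
d\xi^2+d\eta^2=d\rho^2+(\rho+g(\theta))^2d\theta^2 . \label{flat}
\end{equation}
Every function $g$ occurs, as one sees by taking $\zeta=\rho e^{i\theta}+i\int g e^{i\theta}d\theta$.

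For a simple wave the factor $\nu$ cancels from (\ref{E1})--(\ref{E3}), and $g$ disappears with it. What remains is
\begin{equation}
a=\tfrac32sU_\theta,\qquad a_\theta=6sU-4cU_\theta,\qquad \ell_\theta=-2aU_\theta. \label{sw}
\end{equation}
Eliminating $a$ gives the linear equation
\begin{equation}
3U_{\theta\theta}+20\cot4\theta\;U_\theta-12U=0. \label{ode}
\end{equation}
Its coefficients have period $\pi/4$, so we take $0<\theta<\pi/4$. The last equation in (\ref{sw}) is solved by
\begin{equation}
\ell=\tfrac16\left[ca^2+2(c^2-3)aU+c(c^2-9)U^2\right]. \label{ell}
\end{equation}
Indeed, differentiate (\ref{ell}) using $U_\theta=2a/(3s)$ and $a_\theta=6sU-8ca/(3s)$. The terms in $aU$ and $U^2$ cancel, leaving $-4a^2/(3s)$.

Equation (\ref{ode}) can be solved in radicals. In the variable $c$ it reads
\[
12s^2U_{cc}-32cU_c-3U=0 .
\]
Put $c=(3+6y^2-y^4)/(8y)$ with $1<y<3$, so that
\[
\frac{dc}{dy}=-\frac{3(y^2-1)^2}{8y^2},\qquad s^2=\frac{(y^2-1)^3(9-y^2)}{64y^2}.
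\]
For $U=y^{3/2}/(y^2-1)$ we obtain
\[
U_c=\frac{4y^{5/2}(y^2+3)}{3(y^2-1)^4},\qquad U_{cc}=\frac{16y^{7/2}(7y^4+42y^2+15)}{9(y^2-1)^7},
\]
and the equation reduces to the identity
\[
(9-y^2)(7y^4+42y^2+15)-16(3+6y^2-y^4)(y^2+3)=9(y^2-1)^3 .
\]
The symmetry $c\mapsto-c$ gives a second solution. With $\delta=(1+s^{2/3}+s^{4/3})^{1/2}$ we have
\[
y^4-6y^2+8cy-3=(y^2-1-2s^{2/3})^2-4(cy/\delta-\delta)^2,
\]
so the two solutions are
\begin{equation}
U_\pm=\frac{y_\pm^{3/2}}{y_\pm^2-1},\qquad y_\pm=\sqrt{2+s^{2/3}+2\delta}\mp\frac c\delta . \label{Upm}
\end{equation}
Both are positive. They are linearly independent, since only $U_+$ is unbounded as $\theta\to0$.

\section{The new integrable systems}

\subsection{The Lagrangian and the quartic integral}

\begin{theorem}\label{T1}
Let $\Lambda(\theta)$ and $W(\theta)$ be two linearly independent linear combinations of the functions \eqref{Upm}, and let $g(\theta)$ be any smooth function. On the domain $0<\theta<\pi/4$, $\Lambda>0$, $\rho+g>0$, consider
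\begin{equation}
L=\frac{\Lambda(\theta)}2\left[\dot\rho^2+\big(\rho+g(\theta)\big)^2\dot\theta^2\right]-\frac{W(\theta)}{\Lambda(\theta)} . \label{L}
\end{equation}
The potential has no critical points. For all initial conditions the system has the quartic integral
\begin{equation}
I=cv^4+suv^3+av^2+\tfrac16\left[ca^2+2(c^2-3)aU+c(c^2-9)U^2\right], \label{Ifull}
\end{equation}
which is functionally independent of $H$. Here $c=\cos4\theta$, $s=\sin4\theta$ and
\begin{gather*}
u=\Lambda\dot\rho,\qquad v=\Lambda(\rho+g)\dot\theta,\qquad H=\frac{u^2+v^2+2W}{2\Lambda},\\
U=H\Lambda-W,\qquad a=\tfrac32s\,(H\Lambda_\theta-W_\theta).
\end{gather*}
\end{theorem}

\begin{proof}
For every $h$ the function $h\Lambda-W$ solves (\ref{ode}). By Section 2, (\ref{Ifull}) is conserved on every energy level. It is independent of $H$ because it is not invariant under rotations of $(u,v)$. Finally, $\Lambda^2V_\theta$ is the Wronskian of $\Lambda$ and $W$, so it does not vanish.
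\end{proof}

Neither $H$ nor $I$, written in the variables $\theta,u,v$, contains $\rho$ or $g$. On a common level of the two integrals, $u$ and $v$ are therefore algebraic functions of $\cos4\theta$, and $du/d\theta=v$ by (\ref{uv}). Thus $S=\rho u+\int gv\,d\theta$ is a complete solution of the Hamilton--Jacobi equation.

\subsection{Irreducibility}

\begin{theorem}\label{T2}
On any connected open set on which $g$ is not constant, every integral of \eqref{L} that is polynomial in the velocities is a polynomial in $H$ and $I$ with constant coefficients.
\end{theorem}

The parts of highest degree of $H$ and $I$ are algebraically independent. The theorem thus implies that the integrals of degree at most four are spanned by $1,H,H^2,I$. In particular the system is not separable. The proof uses logarithms in higher variational equations, an obstruction familiar from the theory of non-integrability \cite{MRS}.

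\begin{proof}
In the variables $(\rho,\theta,u,v)$ the equations of motion are given, up to a positive factor, by the vector field
\[
(\rho+g)u\,\pa_\rho+D,\qquad D=v\pa_\theta+v^2\pa_u+(U_\theta-uv)\pa_v ,
\]
where $U_\theta$ stands for $H\Lambda_\theta-W_\theta$. Let $K$ be an integral of degree $m$.

\medskip\noindent\emph{Step 1: prolongation.}
The condition $\dot K=0$ is a linear first-order system for the coefficients of $K$. Its principal part at a point is that of free motion in a plane. Polynomial integrals of free motion are polynomials in the two momenta and the angular momentum, so those of degree at most $m$ in the momenta have degree at most $m$ in the coordinates. Hence, after $m$ differentiations, the system can be solved for all derivatives of order $m+1$. They become linear combinations of lower derivatives, with smooth factors that are rational in $\rho$ for fixed $\theta$. This has two consequences.
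\begin{itemize}
\item[(i)] If $K$ vanishes over an open set, it vanishes over the whole connected domain.
\item[(ii)] On a segment $\theta=\theta_0$, the derivatives of all orders of the coefficients of $K$ span a finite-dimensional space over the field $\mathbb R(\rho)$.
\end{itemize}
The function $\Lambda$ is analytic and non-constant. By (i) we may work over a small rectangle on which $g_\theta\Lambda_\theta\ne0$.

\medskip\noindent\emph{Step 2: an auxiliary cubic.}
Let $T=u\pa_v-v\pa_u$. Then $TH=0$, and evaluation on $\theta,u,v$ shows that
\[
v[D,T]=U_\theta T-uD .
\]
Let $J(\theta,u,v)$ be polynomial in $u,v$ with $DJ=0$. Then $vD(TJ)=U_\theta TJ$, so $v$ divides $TJ$ and
\begin{equation}
TJ=vC_J,\qquad DC_J=uC_J . \label{CJ}
\end{equation}
For $J=I$ we obtain
\[
C:=C_I=4cuv^2+s(3u^2v-v^3)+2au .
\]
For each $\theta$ this cubic in $u,v$ is irreducible. Indeed, a reducible odd cubic has a homogeneous linear factor, which must divide both of its homogeneous parts. The linear part of $C$ is $-3s\Lambda V_\theta u\ne0$, while its cubic part contains $-sv^3$.

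\medskip\noindent\emph{Step 3: a curve of saddles.}
For each $\theta_0$ put $h_0=W_\theta(\theta_0)/\Lambda_\theta(\theta_0)$. On the level $H=h_0$ we have $U_\theta=0$ and $U=\Lambda^2V_\theta/\Lambda_\theta\neq0$ at $\theta_0$. The substitution $(u,v,W)\mapsto(iu,iv,-W)$ sends $(H,I)$ to $(-H,I)$ and takes complex polynomial integrals to complex polynomial integrals. We may therefore assume $U(\theta_0)>0$. Put $u_0=\sqrt{2U(\theta_0)}$.

The field $D/u$ vanishes at $(\theta_0,u_0,0)$. There (\ref{ode}) gives $U_{\theta\theta}=4U=2u_0^2$. In the coordinates $(\theta,v)$ on the level $H=h_0$, the linear part of the field is
\[
\begin{pmatrix}0&1/u_0\\ 2u_0&-1\end{pmatrix}.
\]
Its eigenvalues are $1$ and $-2$, and the first has the eigenvector $(1,u_0)$. Since $dh_0/d\theta_0=-4U/\Lambda_\theta\ne0$, these saddles form a curve transversal to the energy levels. At each of them $C=0$ and $\pa_vC=3su_0^2\neq0$.

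Fix $\theta_0$. By the Poincar\'e--Dulac theorem \cite{Arn}, a formal change of coordinates removes all non-resonant terms. Thus there are formal coordinates $x_1,x_2$ on the level $H=h_0$ in which
\[
D/u=\lambda_1(j)\,x_1\pa_1+\lambda_2(j)\,x_2\pa_2,\qquad j=x_1^2x_2,
\]
with $\lambda_1(0)=1$ and $\lambda_2(0)=-2$. This field preserves the weight $k-2l$ of a monomial $x_1^kx_2^l$. Inspection of the lowest term in each weight shows that an eigenfunction has weight equal to its eigenvalue. So $I$ is a series in $j$, and $C$ is $x_1$ times a non-zero series in $j$. As $I$ is not constant, $DI=0$ gives $Dj=0$. Then $DC=uC$ gives $\lambda_1=1$, and hence $\lambda_2=-2$.

\medskip\noindent\emph{Step 4: $K$ does not depend on $\rho$.}
Let $\sum g_{kl}x_1^kx_2^l$ be the Taylor series of $g(\theta)$. We have $g_{10}\ne0$, because $g_\theta\ne0$ and the unstable eigenvector has a non-zero $\theta$-component. Introduce the formal variable
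\[
r=\rho+\sum_{k-2l\ne1}\frac{g_{kl}\,x_1^kx_2^l}{1-k+2l}.
\]
On the level $H=h_0$ the equation $\dot K=0$ becomes
\begin{equation}
\big(r+x_1b(j)\big)\pa_rK+x_1\pa_1K-2x_2\pa_2K=0,\qquad b(0)=g_{10}. \label{nf}
\end{equation}
Write $K=\sum K_{kl}(r)x_1^kx_2^l$. The coefficients are smooth functions on an interval of positive $r$, and by (ii) they span a finite-dimensional space over $\mathbb R(r)$. Fix $r_0$ in this interval and subtract from $K$ the formal solution $\sum_l K_{2l,l}(r_0)j^l$ of (\ref{nf}).

Suppose the difference is not zero. Among its non-zero terms take the least $l$, and then the least $k$. Let $q_n(r)$ be its coefficient of $x_1^{k+n}x_2^l$, and put $N=2l-k$. By (\ref{nf}),
\[
(r\pa_r+n-N)q_n=-g_{10}\,\pa_rq_{n-1},\qquad q_{-1}=0 .
\]
Thus $q_0$ is a non-zero multiple of $r^N$. Here $N\ne0$, since otherwise the subtraction would give $q_0(r_0)=0$. By induction $q_n=r^{N-n}\pi_n(\log r)$, where the polynomials $\pi_n(x)$ satisfy
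\[
\pa_x\pi_n=-g_{10}\left[(N-n+1)\pi_{n-1}+\pa_x\pi_{n-1}\right].
\]
The degree rises by one at every step, except that for $N\geq1$ it stays equal to $N$ at the step $n=N+1$. The degrees are therefore unbounded. Since $\log r$ is transcendental over $\mathbb R(r)$, this contradicts finite dimensionality.

Hence the series of $K$ depends on $j$ alone. For every $\rho$, the function $\pa_\rho K$ thus vanishes to infinite order at the saddle along the energy level. This holds at every point of the curve of saddles, which is transversal to the levels. So $\pa_\rho K$ vanishes there to infinite order in all of $\theta,u,v$. Being polynomial in $u,v$, it is zero.

\medskip\noindent\emph{Step 5: induction on the degree.}
Now $DK=0$, and (\ref{CJ}) applies to $K$. Along the flow of $D/u$ both $C$ and $C_K$ are multiplied by a growing exponential, so both vanish on the stable separatrices of the saddles. Near the saddles these separatrices fill the smooth surface $C=0$. Since $\pa_vC\ne0$, this surface meets each plane $\theta=\mathrm{const}$ in an arc. Irreducibility now implies that $C$ divides $C_K$.

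The quotient has smooth coefficients, because the coefficient of $v^3$ in $C$ is $-s\ne0$. By (\ref{CJ}) it is an integral. It is zero if $m<4$, and otherwise has degree at most $m-4$. By induction it equals $\pa\Pi/\pa I$ for some polynomial $\Pi(H,I)$, and then $T(K-\Pi)=0$. So $K-\Pi$ is a polynomial in $H$ with coefficients depending on $\theta$. These coefficients are constant, since $D(K-\Pi)=0$.
\end{proof}

\noindent\textbf{Remark}: The assumption on $g$ is necessary. If $g$ is constant, (\ref{CJ}) shows that $C/(\rho+g)$ is a cubic integral.

\subsection{The number of essential parameters}

Call two systems \emph{equivalent} if a local change of coordinates takes one to the other, up to constant factors in the metric and in the potential and an additive constant in the potential.

\begin{corollary}
Let two systems \eqref{L} be equivalent, with functions $g,\tilde g$ that are not constant on any interval. Then on the corresponding intervals
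\[
\tilde g(\tilde\theta)=\lambda g(\theta)+\mu,\qquad \tilde\theta=\theta\quad\text{or}\quad\tilde\theta=\pi/4-\theta,
\]
with constants $\lambda>0$ and $\mu$. In particular, for fixed $\Lambda,W$ and any $N$, the choice
\[
g=c^{N+1}+\gamma_Nc^N+\dots+\gamma_1c,\qquad c=\cos4\theta,
\]
gives an $N$-parameter family of systems with an irreducible quartic integral. They are algebraic in the coordinates $(\rho,c)$, and each is equivalent to at most one other member of the family.
\end{corollary}

\begin{proof}
By Theorem~\ref{T2}, the system determines $A$ in (\ref{red}) up to a real constant factor. It therefore determines the coordinate $\zeta$ up to translations, dilations, conjugation and rotations through multiples of $\pi/4$. The angle $\theta$ is the direction of the equipotential lines in the $\zeta$-plane, so it is determined up to $\theta\mapsto\pi/4-\theta$.

In the flat metric (\ref{flat}) we have $\rho+g=1/|\nabla\theta|$. Also, $d\rho$ is the unit form orthogonal to $d\theta$, with its sign fixed by the growth of $\rho+g$ along the equipotential lines. Both are thus determined up to one common factor $\lambda>0$, which proves the first claim. The second follows because $\theta\mapsto\pi/4-\theta$ acts as $c\mapsto-c$.
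\end{proof}

\section{Classification of the unconditional systems by their freedom}

We call a set of germs of systems an \emph{$N$-parameter class} if the following holds in suitable isothermal coordinates. The functions $\Lambda$ and $\Lambda V$ are fixed linear combinations of the components of an $\mathbb R^N$-valued function $\mathbf y$, and $\mathbf y$ satisfies one fixed system
\[
d\mathbf y=\mathbf f_1(\mathbf y)\,d\xi+\mathbf f_2(\mathbf y)\,d\eta
\]
with real-analytic $\mathbf f_1,\mathbf f_2$. Integration along rays shows that each germ in such a class is real-analytic and is determined by the value of $\mathbf y$ at one point.

\begin{theorem}\label{T3}
Let a system \eqref{L0} with $dV\ne0$ have a quartic integral that is functionally independent of $H$ over every open set. Then each point of an open dense set has a neighbourhood in which at least one of the following holds:
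\begin{enumerate}
\item[(a)] the system has a quadratic integral independent of $H$;
\item[(b)] the system is \eqref{L} in suitable coordinates;
\item[(c)] the system belongs to one of a fixed finite collection of $N$-parameter classes with $N\le42$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. It suffices to find such a neighbourhood inside any given open set. We may therefore shrink the domain freely, and assume that each function we meet vanishes either identically or nowhere.

We use the following elementary fact twice. If $\sigma_0,\sigma_1$ are coprime binary forms and $G_0,G_1,G_2$ are binary forms with
\[
G_0\sigma_0+G_1\sigma_1=G_1\sigma_0+G_2\sigma_1=0,
\]
then for some form $G$
\begin{equation}
(G_0,G_1,G_2)=G\cdot(\sigma_1^2,\,-\sigma_0\sigma_1,\,\sigma_0^2). \label{syz}
\end{equation}

\subsection{The case $A=0$}

Here $I'=0$ says that $B=B_0+hB_1$ is holomorphic and that $E_{\bar\zeta}=-UB_\zeta-2BU_\zeta$. A real $E$ exists exactly when
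\begin{equation}
\Ima\left(2BU_{\zeta\zeta}+3B_\zeta U_\zeta+B_{\zeta\zeta}U\right)=0. \label{dar}
\end{equation}
We have $B\not\equiv0$, since $I$ is independent of $H$. If $B_0$ and $B_1$ are real constant multiples of one function, that function satisfies (\ref{dar}) for all $h$. The corresponding $E$ can be taken affine in $h$, and (a) holds.

Otherwise a conformal change gives $B=\omega(\zeta)+h$ with $\Ima\omega\ne0$. The coefficients of $1,h,h^2$ in (\ref{dar}) are three second-order equations for $\omega$ and the two coefficients of $U$. Their derivatives of order $n$ are $3(n+1)$ equations, linear in the $2n+8$ real derivatives of order $n+2$.

A linear dependence among these leading parts is given by three forms $G_i$ of degree $n$ in $(k_1,k_2)=(\pa_\zeta,\pa_{\bar\zeta})$. Cancellation of the derivatives of $U$ forces (\ref{syz}), with the coprime forms
\[
\sigma_0=\omega k_1^2-\bar\omega k_2^2,\qquad \sigma_1=k_1^2-k_2^2 .
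\]
Cancellation of the derivatives of $\omega$ and $\bar\omega$ forces
\[
G(1,0)\,\Lambda(V+\omega)=G(0,1)\,\Lambda(V+\bar\omega)=0 .
\]
So $k_1k_2$ divides $G$, which has degree $n-4$. Hence there is no dependence for $n\le5$, and $5-n$ derivatives of order $n+2$ remain free. None is free at order 7.

There are 10 quantities of orders 0 and 1, so the total is $10+15=25$. For each of the finitely many choices of non-zero minors, these 25 quantities satisfy a closed system with rational right-hand sides. This gives (c).

\subsection{The case $A\neq0$ with coprime symbols}

Now $F=F_0+hF_1$ satisfies (\ref{res}). The fourth-order part of that equation is $\sigma(\pa_\xi,\pa_\eta)F$, where
\begin{equation}
\sigma=\sigma_0+h\sigma_1=(k_1^2+k_2^2)\left[2Pk_1k_2-Q(k_1^2-k_2^2)\right]+8Uk_1k_2^3 . \label{sig}
\end{equation}
The three equations for $F_0,F_1$ have the leading parts $\sigma_0F_0$, $\sigma_1F_0+\sigma_0F_1$ and $\sigma_1F_1$. Their derivatives of order $n$ are $3(n+1)$ equations, linear in the $2(n+5)$ derivatives of order $n+4$.

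If $\sigma_0$ and $\sigma_1$ are coprime, (\ref{syz}) shows that these equations are independent for $n\le7$. So $7-n$ derivatives of order $n+4$ remain free, and none is free at order 11. Adding the 14 derivatives of orders 2 and 3, we obtain (c) with $N=14+28=42$.

\subsection{The case $A\neq0$ with a common root}

We first show that there is a real common root. At a given point put $h=V$ in (\ref{sig}). If the resulting form is not zero, its roots are real, apart from those of $k_1^2+k_2^2$. The latter are not roots of $\sigma_1$, because $\Lambda\neq0$. If the form is zero, all roots of $\sigma_1$ are common. One of them is real, because $\sigma_1$ has zero mean on the unit circle.

After shrinking the domain, the roots of $\sigma_1$ have constant multiplicities, and we can choose a real common root $(-\sin\theta,\cos\theta)$ with smooth $\theta$. Write (\ref{PQR}) in the frame of Section 2 and eliminate $u^2$. The coefficient of $uv$ is $\sigma(-\sin\theta,\cos\theta)=0$. So $I$ has the form (\ref{I}) with $a$ affine in $h$, and (\ref{E1})--(\ref{E3}) hold for all $h$.

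If $s\equiv0$, then $\theta$ is constant, $Xa=0$ and $Ya=-4cYU$. Hence $XYU=0$, the variables separate, and (a) holds. From now on $s\ne0$.

\medskip\noindent\emph{The compatibility conditions.}
Equations (\ref{E1}) and (\ref{E2}) give $3sY\ell=2a(Xa-2\nu a)$, and (\ref{com}) gives $(X+\nu)Y\ell=0$. It follows that $(Xa)^2$ is the product of $a$ and an affine function of $h$. So at each point $Xa$ is a multiple of $a$, with a factor independent of $h$.

Suppose that $a=\lambda U$ on an open set, with $\lambda$ independent of $h$. At a point of this set take $h=V$. Then $U=a=Xa=0$, so (\ref{E2}) gives $YU=0$ and hence $Ya=0$. Now (\ref{E3}) gives $XU=0$, contrary to $dV\ne0$.

We may therefore assume that $U,a$ form a basis of the affine functions of $h$ at each point. Define functions $\eps,\alpha,\beta,e$, independent of $h$, by
\begin{equation}
Xa=\eps a,\qquad XU=\alpha U+\beta a,\qquad 2\nu=\eps+3se . \label{X}
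\end{equation}
Then (\ref{E1})--(\ref{E3}) read
\begin{equation}
X\ell=0,\qquad Y\ell=-2ea^2,\qquad YU=2\kappa U+ea,\qquad Ya=pU+qa, \label{Y}
\end{equation}
where
\[
p=z_0+9s^2e,\qquad z_0=3s\eps-8c\kappa-s\alpha,\qquad q=-s\beta-2\kappa-4ce .
\]
Apply (\ref{com}) to $\ell,\theta,U,a$ and compare the coefficients of $U$ and $a$:
\begin{align*}
Xe&=-(\nu+2\eps)e, & Y\kappa&=X\nu+\kappa^2+\nu^2,\\
Y\alpha&=2X\kappa-\beta p+\kappa(\alpha+2\nu), & Y\beta&=\beta(3\kappa-q)-e(\eps+\alpha),\\
Xp&=p(\eps-\alpha-\nu), & Y\eps&=Xq+p\beta+\kappa\eps+\nu q .
\end{align*}
Substituting the expressions for $\nu,p,q$ and $Xe$, we obtain
\begin{equation}
\begin{aligned}
Y\eps&=-sX\beta-2X\kappa+\beta(z_0-4c\kappa-\tfrac12s\eps)+e\,(8c\eps+13s\kappa+\tfrac{15}2s^2\beta),\\
Y\kappa&=\tfrac12X\eps+\kappa^2+\tfrac14\eps^2+e\,(6c\kappa-\tfrac94s\eps),\\
Y\alpha&=2X\kappa-\beta z_0+\kappa(\alpha+\eps)+e\,(3s\kappa-9s^2\beta),\\
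Y\beta&=\beta(5\kappa+s\beta)+e\,(4c\beta-\eps-\alpha),
\end{aligned} \label{Yz}
\end{equation}
together with
\begin{equation}
Xz_0=z_0\left(\tfrac12\eps-\alpha+\tfrac{15}2se\right). \label{Xz}
\end{equation}

Put $\z=(\eps,\kappa,\alpha,\beta)$. We define two operators on linear forms in $\z$ with coefficients depending on $\theta$. The first, $M$, is linear over functions of $\theta$ and records the $X$-derivatives in (\ref{Yz}):
\[
M\eps=-s\beta-2\kappa,\qquad M\kappa=\tfrac12\eps,\qquad M\alpha=2\kappa,\qquad M\beta=0 .
\]
The second, $Z$, is the derivation that records the coefficient of $e$ in a $Y$-derivative. Thus $Z\theta=\frac32s$, and $Z\eps,Z\kappa,Z\alpha,Z\beta$ are the last brackets in (\ref{Yz}). Put
\[
z_1=4c\eps+8s\kappa+3s^2\beta,\qquad z_2=(3+c^2)\eps+2sc\kappa,\qquad z_3=2c\eps+s\kappa .
\]
Since $z_2-2cz_3=3s^2\eps$, the forms $z_0,\dots,z_3$ are linearly independent. Direct substitution gives
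\begin{equation}
\begin{aligned}
Mz_0&=-z_1, & Zz_0&=\tfrac{21}2sz_1+6cz_0,\\
3sMz_1&=4z_2-4cz_1, & Zz_1&=-18z_2+26cz_1+3sz_0,\\
3sMz_2&=6z_3+cz_2-(3+c^2)z_1,\quad & Zz_2&=-33z_3+\tfrac{29}2cz_2+\tfrac52(3+c^2)z_1 .
\end{aligned} \label{chain}
\end{equation}

\medskip\noindent\emph{The subcase $\z\equiv0$.}
Here $\kappa=0$ and $XU=Xa=X\ell=0$. Also $\nu\neq0$, for otherwise $e=0$ and $dU=0$ for all $h$, contrary to $dV\neq0$. The solution is a simple wave. By Section 2 the flat metric is (\ref{flat}), and $\Lambda$ and $W=\Lambda V$ are independent solutions of (\ref{ode}). This is (b).

\medskip\noindent\emph{The subcase $\z\ne0$.}
All polynomials below have coefficients in $\mathbb R[c,s,1/s]$. Let $\mathcal P_k$ be the ring of polynomials in $X^i\z$ and $Y^ie$ with $0\le i\le k$. Let $\mathcal R$ be the ring of polynomials in $e$ and all the $X^i\z$. Induction on $k$, using (\ref{com}), (\ref{Yz}) and the formula for $Xe$, shows that $X$ and $Y$ map $\mathcal P_k$ into $\mathcal P_{k+1}$, and that
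\[
XY^ke\in\mathcal P_k,\qquad YX^k\z\in\mathcal R,\qquad
f(YX^k\z)\equiv (Mf)(X^{k+1}\z)\pmod{\mathcal P_k}
\]
for every linear form $f$.

Apply $X^{3-k}Y^k$ to (\ref{Xz}) for $k=0,1,2,3$. This gives $(M^kz_0)(X^4\z)\in\mathcal P_3$. By the left column of (\ref{chain}), these four relations can be solved for $X^4\z$. Therefore
\[
X^4\z\in\mathcal P_3,\qquad X\mathcal P_3\subset\mathcal P_3,\qquad \mathcal R\subset\mathcal P_3 .
\]
Among the first derivatives of the generators of $\mathcal P_3$, only $Y^4e$ has not yet been expressed through these generators.

Let $z_n$ be the first of $z_0,\dots,z_3$ that does not vanish identically, and assume that it vanishes nowhere. If $n=0$, solve (\ref{Xz}) for $e$. If $n>0$, solve the equation $Yz_{n-1}=0$ for $e$. This is possible because, by the right column of (\ref{chain}), the coefficient of $e$ there is a non-zero multiple of $z_n$. In both cases $z_ne$ is a polynomial in $\z$ and $X\z$. Hence $\mathcal R[1/z_n]$ is closed under $Y$, and $Y^4e\in\mathcal P_3[1/z_n]$.

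Consequently the 21 functions $\theta$, $X^i\z$, $Y^ie$ $(0\le i\le3)$ satisfy a closed analytic system that depends only on $n$. By (\ref{X}) and (\ref{Y}) we may adjoin the four coefficients of $U$ and $a$ as affine functions of $h$. This gives (c) with $N=25$ and completes the proof of Theorem~\ref{T3}. \qed

\bigskip\noindent\textbf{Table I.} \textit{Systems with a non-constant potential and a quartic integral}
\begin{center}
\small
\begin{tabular}{ll}
\hline
Case & Outcome\\
\hline
$A=0$; $B_0,B_1$ dependent over $\mathbb R$ & quadratic integral\\
$A=0$; $B_0,B_1$ independent over $\mathbb R$ & at most 25 constants\\
$A\ne0$; $\sigma_0,\sigma_1$ coprime & at most 42 constants\\
$A\ne0$; common root, $s=0$ & quadratic integral\\
$A\ne0$; common root, $s\ne0$, $\z\ne0$ & at most 25 constants\\
$A\ne0$; common root, $s\ne0$, $\z=0$ & system (\ref{L}), one arbitrary function\\
\hline
\end{tabular}
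\end{center}

The numbers 25 and 42 are upper bounds. We do not claim that they are attained, and we have not listed the members of the finite-parameter classes. The last line of the table is described completely by Theorem~\ref{T1}.

\begin{thebibliography}{99}

\bibitem{Hiet} Hietarinta J 1987 Direct methods for the search of the second invariant \emph{Phys. Rep.} \textbf{147} 87--154

\bibitem{Y06} Yehia H M 2006 The master integrable two-dimensional system with a quartic second integral \emph{J. Phys. A} \textbf{39} 5807--5824

\bibitem{Y12} Yehia H M 2012 A new 2D integrable system with a quartic second invariant \emph{J. Phys. A} \textbf{45} 395209

\bibitem{YH} Yehia H M and Hussein A M 2013 New families of integrable two-dimensional systems with quartic second integrals, arXiv:1308.1442; extended version: 2020 \emph{Russ. J. Nonlinear Dyn.} \textbf{16} 211--242

\bibitem{YE} Yehia H M and Elmandouh A A 2008 New integrable systems with a quartic integral and new generalizations of Kovalevskaya's and Goriatchev's cases \emph{Regul. Chaotic Dyn.} \textbf{13} 57--69

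\bibitem{Val} Valent G 2013 On a class of integrable systems with a quartic first integral \emph{Regul. Chaotic Dyn.} \textbf{18} 394--424

\bibitem{GL} Galajinsky A and Lechtenfeld O 2013 On two-dimensional integrable models with a cubic or quartic integral of motion, arXiv:1306.5238

\bibitem{BM} Bialy M and Mironov A E 2011 Cubic and quartic integrals for geodesic flow on 2-torus via system of hydrodynamic type, arXiv:1101.3449

\bibitem{PT} Pavlov M V and Tsarev S P 2015 On local description of two-dimensional geodesic flows with a polynomial first integral, arXiv:1509.03084

\bibitem{AM} Abdikalikova G and Mironov A E 2019 On exact solutions of a system of quasi-linear equations describing integrable geodesic flows on a surface \emph{Sib. Electron. Math. Rep.} \textbf{16} 949--954

\bibitem{Ag} Agafonov S I 2018 Hexagonal geodesic 3-webs, arXiv:1806.03072

\bibitem{Ki} Kiyohara K 2001 Two-dimensional geodesic flows having first integrals of higher degree \emph{Math. Ann.} \textbf{320} 487--505

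\bibitem{HGDR} Hietarinta J, Grammaticos B, Dorizzi B and Ramani A 1984 Coupling-constant metamorphosis and duality between integrable Hamiltonian systems \emph{Phys. Rev. Lett.} \textbf{53} 1707--1710

\bibitem{MRS} Morales-Ruiz J J, Ramis J-P and Sim\'o C 2007 Integrability of Hamiltonian systems and differential Galois groups of higher variational equations \emph{Ann. Sci. \'Ec. Norm. Sup.} \textbf{40} 845--884

\bibitem{Arn} Arnold V I 1988 \emph{Geometrical Methods in the Theory of Ordinary Differential Equations} 2nd edn (New York: Springer) ch 5

\end{thebibliography}

\end{document}
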